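\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Y}{\mathbb Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Generic Differential Intersections]{Generic Intersections in Differential Algebraic Geometry:\\ A Short Proof by Translating a Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given for the generic intersection theorem of Gao, Li, and Yuan: a generic differential hypersurface of order $s$ cuts an irreducible differential variety of dimension $d>0$ and order $h$ in an irreducible variety of dimension $d-1$ and order $h+s$. The proof uses the automorphisms that add $1$ to a coefficient of the hypersurface, followed by one count of transcendence degrees. It needs no characteristic sets, specialization theorem, or primitive elements. The same device gives the orders of the differential Chow form and the differential resultant, and extends to several derivations.
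\end{abstract}

\maketitle

\section{Introduction}

In the differential algebra of Ritt and Kolchin \cite{ritt,kol}, the size of an irreducible variety of solutions of ordinary differential equations is measured by two integers, its dimension and its order. Their behavior under intersection is much less regular than in algebraic geometry. Ritt found two irreducible differential varieties of dimension two in three-space that have only one point in common \cite[p.~133]{ritt}. He also asked whether $r<n$ equations in $n$ unknowns can only have components of dimension at least $n-r$ \cite[p.~178]{ritt}, a question known as the dimension conjecture.

Gao, Li, and Yuan showed that intersections with generic hypersurfaces behave as well as one could hope. Let $\F$ be an ordinary differential field of characteristic zero. A differential polynomial in $y_1,\ldots,y_n$ is \emph{generic} of order $s$ and degree $r$ if it has the form $\sum_M u_MM$, where $M$ runs over all monomials of degree at most $r$ in the $y_i^{(j)}$ $(0\le j\le s)$ and the $u_M$ are differential indeterminates over $\F$. The purpose of this paper is to give a simpler proof of the following theorem \cite[Theorem 1.1]{gly}, on which their theory of the differential Chow form is built.

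\begin{theorem}[Gao--Li--Yuan]\label{th-main}
Let $\I\subset\F\{y_1,\ldots,y_n\}$ be a prime differential ideal of dimension $d$ and order $h$. Let $f$ be a generic differential polynomial of order $s$ and positive degree, with set of coefficients $\bu$, and put
\[
\I_1=[\I,f]\subset\F\langle\bu\rangle\{y_1,\ldots,y_n\}.
\]
Then $\I_1$ is the unit ideal when $d=0$. When $d>0$, it is a prime differential ideal of dimension $d-1$ and order $h+s$.
\end{theorem}

We know of three earlier proofs. In \cite{gly}, the dimension is obtained from a theorem saying that differential dependence survives specialization. The order is then bounded from above and from below separately. These bounds use the comparison of the order with the relative orders, a lemma on replacing an unknown by its derivative, Kolchin's criterion for primitive elements, and characteristic sets under several rankings.

Freitag \cite[Theorem 3.7]{freitag} extended the theorem to partial differential fields. He keeps the specialization theorem for the dimension, and finds the Kolchin polynomial by showing that a certain sequence of algebraic varieties is a prolongation sequence.

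The simplest of the three proofs is that of Li \cite[Theorem 3.2]{li}, which also allows several derivations and applies to quasi-generic polynomials. She uses a specialization lemma to show that the intersection is nonempty. She then proves that, for large $t$, the elements of $\I_1$ of order at most $t$ are generated by those of $\I$ together with the derivatives of $f$ up to order $t-s$, and computes the dimension of this ideal. Her argument uses Ritt reduction with respect to autoreduced sets.

The proof given here replaces both the specialization step and the study of truncated ideals by one identity. Let $\xi$ be a generic point of $\I$, and let $\zeta$ be the value of the constant term of $f$ that makes $f(\xi)=0$. If $\sigma_i$ is the automorphism that adds $1$ to the coefficient of $y_i^{(s)}$ in $f$, then
\begin{equation}\label{eq-key}
\zeta^{(k)}-\sigma_i\big(\zeta^{(k)}\big)=\xi_i^{(s+k)}.
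\end{equation}
Hence, if $\zeta^{(k)}$ were algebraic over the derivatives of $\xi$ of order less than $s+k$, all derivatives of $\xi$ of order $s+k$ would be too, and $d$ would be zero. Nonemptiness, dimension, and order all follow directly from this observation. The only result we quote is the existence of the Kolchin polynomial, which is needed to define the order.

Several ingredients come from earlier work. The point $(\xi,\zeta)$ and its use for primality, reproved in Lemma \ref{lm-point}, are from \cite[Lemma 3.5 and Theorem 3.6]{gly}. Reading dimension and order together from the Kolchin polynomial follows \cite{freitag,li}. An independence statement close to Lemma \ref{lm-key} occurs inside the proof of \cite[Lemma 3.6]{freitag}, where it is deduced from the independence of the derivatives of a suitably chosen coordinate. Varying one coefficient of a linear combination is a classical idea in proofs of the primitive element theorem and of Bertini's theorem; see \cite{zariski}, and \cite{pogudin} for differential fields. Our contribution is the use of \eqref{eq-key}, and the direct passage from Lemma \ref{lm-key} to the whole theorem.

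Section 2 fixes the notation and records two elementary facts about fields. Theorem \ref{th-main} is proved in Section 3. The next two sections are further uses of the method and are not needed for that proof: Section 4 finds the order of the generalized differential Chow form, and Section 5 treats several derivations. Section 6 concludes.

\section{Preliminaries}

In this section, we collect everything that the proof of Theorem \ref{th-main} uses. All fields have characteristic zero, the derivation is $\delta$, and ``$\delta$-'' abbreviates ``differential'' or ``differentially''.

\subsection{Dimension and order}
Write $\Y=(y_1,\ldots,y_n)$ and $a^{(k)}=\delta^ka$. The $\delta$-ring and the $\delta$-field generated by a set $S$ over $\F$ are $\F\{S\}$ and $\F\langle S\rangle$, and $[S]$ is the $\delta$-ideal generated by $S$. An element $a$ is \emph{$\delta$-transcendental} over $\F$ if $a,a',a'',\ldots$ are algebraically independent over $\F$, and \emph{$\delta$-algebraic} otherwise.

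A \emph{generic point} of a prime $\delta$-ideal $\I\subset\F\{\Y\}$ is a tuple $\xi=(\xi_1,\ldots,\xi_n)$ in a $\delta$-extension field of $\F$ such that $\I=\{P\in\F\{\Y\}:P(\xi)=0\}$. The image of $\Y$ in the fraction field of $\F\{\Y\}/\I$ is one, and any other is $\delta$-isomorphic to it over $\F$. Put $\xi^{[t]}=\{\xi_i^{(j)}:1\le i\le n,\ 0\le j\le t\}$. By Kolchin's theorem \cite[p.~115, Theorem 6]{kol}, there are integers $d,h$ such that
\begin{equation}\label{eq-def}
\trdeg\F(\xi^{[t]})/\F=d(t+1)+h\qquad\text{for all large }t,
\end{equation}
and $d$ is the $\delta$-transcendence degree of $\F\langle\xi\rangle$ over $\F$. The right side is the \emph{Kolchin polynomial} $\omega_\I(t)$. As in \cite[Section 2.3]{gly}, $d$ is the \emph{dimension} of $\I$ and $h$ is its \emph{order}.

\subsection{Two facts on field extensions}

\begin{lemma}\label{lm-free}
Let $E\subset E_1$ be fields and $Z$ a set that is algebraically independent over $E_1$. Then $\trdeg E_1(Z)/E(Z)=\trdeg E_1/E$.
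\end{lemma}

\begin{proof}
If $B$ is a transcendence basis of $E_1/E$, then $B\cup Z$ is algebraically independent over $E$, and $E_1(Z)$ is algebraic over $E(B\cup Z)$. So $B$ is a transcendence basis of $E_1(Z)/E(Z)$.
\end{proof}

\begin{lemma}\label{lm-alg}
Let $E$ be any subfield of a $\delta$-field $L$, and $N$ the algebraic closure of $E$ in $L$. Then $\delta a\in E(\delta E,a)$ for each $a\in N$. In particular, if $\delta E\subset N$, then $N$ is a $\delta$-field.
\end{lemma}

\begin{proof}
Let $\sum_jc_jX^j$ be the minimal polynomial of $a$ over $E$. Differentiating $\sum_jc_ja^j=0$ gives $\big(\sum_jjc_ja^{j-1}\big)\delta a=-\sum_j(\delta c_j)a^j$. The coefficient of $\delta a$ is nonzero in characteristic zero.
\end{proof}

\section{Intersection with a generic differential hypersurface}

In this section, we prove Theorem \ref{th-main}. Write $f=u_0+f_0$, where $u_0$ is the constant term, and put $\bv=\bu\setminus\{u_0\}$. Take a generic point $\xi$ of $\I$, let $K=\F\langle\xi\rangle$, and adjoin $\bv$ to $K$ as $\delta$-indeterminates. Set
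\[
L=K\langle\bv\rangle,\qquad \G=\F\langle\bv\rangle,\qquad L_t=\G(\xi^{[t]}),\qquad \zeta=-f_0(\xi).
\]
The fields $\G=L_{-1}\subset L_0\subset L_1\subset\cdots$ have union $L$. By \eqref{eq-def} and Lemma \ref{lm-free},
\begin{equation}\label{eq-size}
\trdeg L_t/\G=d(t+1)+h\qquad\text{for all large }t.
\end{equation}
Since $\zeta\in L_s$ and $\delta L_t\subset L_{t+1}$, we also have
\begin{equation}\label{eq-in}
\zeta^{(k)}\in L_{s+k}\qquad(k\ge0).
\end{equation}

\subsection{A generic point of the intersection}
Let $\varphi:\F\{\Y,\bu\}\to L$ be the $\delta$-homomorphism over $\F\{\bv\}$ with $\varphi(\Y)=\xi$ and $\varphi(u_0)=\zeta$.

\begin{lemma}\label{lm-point}
The kernel of $\varphi$ is the $\delta$-ideal $\I_0=[\I,f]$ of $\F\{\Y,\bu\}$. Moreover:
\begin{enumerate}
\item If $\zeta$ is $\delta$-algebraic over $\G$, then $\I_1$ is the unit ideal.
\item If $\zeta$ is $\delta$-transcendental over $\G$, identify $\F\langle\bu\rangle$ with $\G\langle\zeta\rangle$ by $u_0\mapsto\zeta$. Then $\I_1$ is prime with generic point $\xi$.
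\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\I_0\subset\ker\varphi$. Let $P\in\ker\varphi$. Since $u_0^{(k)}\equiv-f_0^{(k)}$ modulo $[f]$, the polynomial $P$ is congruent modulo $[f]$ to some $P_1\in\F\{\Y,\bv\}$, and $\varphi(P_1)=0$. Expand $P_1$ in the derivatives of $\bv$, with coefficients in $\F\{\Y\}$. These derivatives are algebraically independent over $K$, so every coefficient vanishes at $\xi$ and lies in $\I$. Thus $P\in\I_0$.

In case (1), clearing denominators in an equation for $\zeta$ gives a nonzero element of $\F\{\bu\}$ in $\I_0\subset\I_1$. This element is invertible in $\F\langle\bu\rangle$.

In case (2), $\varphi$ extends to the evaluation map $\F\langle\bu\rangle\{\Y\}\to L$ at $\xi$, whose kernel contains $\I_1$. If $P$ is in this kernel, choose a nonzero $D\in\F\{\bu\}$ with $DP\in\F\{\Y,\bu\}$. Then $DP\in\I_0$, so $P\in\I_1$. Hence $\I_1$ is the kernel.
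\end{proof}

\subsection{Dimension and order of the intersection}
The next lemma is the key step.

\begin{lemma}\label{lm-key}
If $d>0$, then $\zeta^{(k)}$ is transcendental over $L_{s+k-1}$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $N$ be the algebraic closure of $L_{s+k-1}$ in $L$, and suppose that $\zeta^{(k)}\in N$. For $1\le i\le n$, let $v_i\in\bv$ be the coefficient of $y_i^{(s)}$ in $f$. Let $\sigma_i$ be the $\delta$-automorphism of $L=K\langle\bv\rangle$ over $K$ that sends $v_i$ to $v_i+1$ and fixes the other elements of $\bv$. It maps $\G$ onto itself and fixes all derivatives of $\xi$. So it maps $L_{s+k-1}$ onto itself, and therefore $N$ onto itself. Since $\sigma_i(\zeta)=\zeta-\xi_i^{(s)}$, we get
\[
\xi_i^{(s+k)}=\zeta^{(k)}-\sigma_i\big(\zeta^{(k)}\big)\in N\qquad(i=1,\ldots,n).
\]
Thus $\delta L_{s+k-1}\subset L_{s+k}\subset N$, and $N$ is a $\delta$-field by Lemma \ref{lm-alg}. It contains $\G$ and $\xi$, so $N=L$. Then $\trdeg L/\G$ is finite, contrary to \eqref{eq-size} with $d>0$.
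\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
If $d=0$, then $\trdeg L/\G=h$ by \eqref{eq-size}. So $\zeta$ is $\delta$-algebraic over $\G$, and $\I_1$ is the unit ideal by Lemma \ref{lm-point}.

Let $d>0$. By Lemma \ref{lm-key}, each $\zeta^{(k)}$ is transcendental over $L_{s+k-1}$, and by \eqref{eq-in} this field contains $\zeta,\ldots,\zeta^{(k-1)}$. So $\zeta$ is $\delta$-transcendental over $\G$. By Lemma \ref{lm-point}, $\I_1$ is prime, with generic point $\xi$ over $\G\langle\zeta\rangle$.

For large $t$, divide the derivatives of $\zeta$ into
\[
Z_1=\{\zeta^{(k)}:0\le k\le t-s\},\qquad Z_2=\{\zeta^{(k)}:k>t-s\}.
\]
Then $Z_1\subset L_t$ by \eqref{eq-in}. For $k>t-s$, the field $L_{s+k-1}$ contains $L_t(\zeta,\ldots,\zeta^{(k-1)})$, so $Z_2$ is algebraically independent over $L_t$ by Lemma \ref{lm-key}. Now Lemma \ref{lm-free} and \eqref{eq-size} give
\begin{equation}\label{eq-count}
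\begin{aligned}
\trdeg\G\langle\zeta\rangle(\xi^{[t]})/\G\langle\zeta\rangle
&=\trdeg L_t(Z_2)/\G(Z_1)(Z_2)\\
&=\trdeg L_t/\G(Z_1)\\
&=\omega_\I(t)-|Z_1|.
\end{aligned}
\end{equation}
This equals $d(t+1)+h-(t-s+1)=(d-1)(t+1)+(h+s)$. Hence $\I_1$ has dimension $d-1$ and order $h+s$.
\end{proof}

Call generic $\delta$-polynomials \emph{independent} if all their coefficients together are $\delta$-indeterminates over $\F$. Applying the theorem repeatedly, and enlarging the base field at each step, gives the following. The case $\I=[0]$ contains the dimension conjecture for generic systems \cite[Theorem 3.15]{gly}.

\begin{cor}\label{cor-many}
Let $\I$ be as in Theorem \ref{th-main}, and let $f_1,\ldots,f_q$ be independent generic $\delta$-polynomials of positive degree, with orders $s_j$ and coefficient sets $\bu_j$. If $q\le d$, then $[\I,f_1,\ldots,f_q]\subset\F\langle\bu_1,\ldots,\bu_q\rangle\{\Y\}$ is prime of dimension $d-q$ and order $h+s_1+\cdots+s_q$. If $q>d$, it is the unit ideal.
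\end{cor}

\begin{example}
Let $\I=[y_1''-y_2]$ and $f=u_0+u_1y_1+u_2y_2$. For $t\ge1$ we have $L_t=\G(\xi_1,\ldots,\xi_1^{(t+2)})$, so $d=1$ and $h=2$. The intersection is given by $y_2=y_1''$ and $u_2y_1''+u_1y_1+u_0=0$, and has order $2$. Although $\xi_1$ is $\delta$-transcendental, $\xi_1^{(k)}$ lies in $L_{k-1}$ for $k\ge2$, and it is $\xi_2^{(k)}$ that makes $\zeta^{(k)}$ transcendental over $L_{k-1}$. Lemma \ref{lm-key} treats all coordinates at once, so the right one never has to be located.
\end{example}

\begin{remark}
The proof uses only that $f$ has order at most $s$, has $\delta$-indeterminate coefficients, and contains the monomials $1,y_1^{(s)},\ldots,y_n^{(s)}$. One may even replace $y_i^{(s)}$ by any monomial $M_i$ of order $s$ in $y_i$ alone, which gives the quasi-generic polynomials of \cite[Definition 3.1]{li} in the ordinary case. Indeed, translating the coefficient of $M_i$ gives $M_i(\xi_i)^{(k)}\in N$. This element is a polynomial in $\xi_i^{(s+k)}$ over $L_{s+k-1}$ of positive formal degree, whose leading coefficient is a positive integer times a product of lower derivatives of $\xi_i$. Either that coefficient is nonzero or $\xi_i^{(s+k)}=0$. In both cases $\xi_i^{(s+k)}\in N$, and the proof continues as before.
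\end{remark}

\section{The order of the generalized differential Chow form}

In this section, we recover the order formulas \cite[Theorems 4.11 and 6.3]{gly} with respect to the constant terms. These formulas are the main application of Theorem \ref{th-main} in that paper. We keep the notation of Section 3 and first look more closely at the case $d=0$. The following lemma uses a translation where \cite[Lemma 4.10]{gly} uses a partial derivative.

\begin{lemma}\label{lm-zero}
If $d=0$, then the least order $e$ of a nonzero $\delta$-polynomial over $\G$ vanishing at $\zeta$ equals $h$.
\end{lemma}

\begin{proof}
The field $E=\G(\zeta,\ldots,\zeta^{(e-1)})$ has transcendence degree $e$ over $\G$. Its algebraic closure $N$ in $L$ contains $\zeta^{(e)}$, so $N$ is a $\delta$-field by Lemma \ref{lm-alg}. Let $w_i$ be the coefficient of $y_i$ in $f$. Regard $L$ as a field of rational functions over $K$ in the derivatives of $\bv$, and let $\tau_i$ be the field automorphism over $K$ that adds $1$ to the variable $w_i^{(e)}$ and fixes all other variables. It maps $\G$ onto itself and fixes $\zeta,\ldots,\zeta^{(e-1)}$, which do not involve $w_i^{(e)}$. Hence $\tau_i(N)=N$. By the Leibniz rule,
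\[
\xi_i=\zeta^{(e)}-\tau_i\big(\zeta^{(e)}\big)\in N\qquad(i=1,\ldots,n).
\]
So $N=L$, and $e=\trdeg L/\G=h$.
\end{proof}

Now let $d$ be arbitrary. Let $P_0,\ldots,P_d$ be independent generic $\delta$-polynomials of positive degree, with orders $s_i$, coefficient sets $\bu_i$, and constant terms $u_{i0}$. Form $[\I,P_0,\ldots,P_d]$ in $\F\{\Y,\bu_0,\ldots,\bu_d\}$, and let $\mathcal Q$ be its intersection with $\F\{\bu_0,\ldots,\bu_d\}$.

\begin{theorem}\label{th-chow}
The ideal $\mathcal Q$ is nonzero. For each $i$, the least order in $u_{i0}$ of a nonzero element of $\mathcal Q$ is $h+\sum_{j\ne i}s_j$.
\end{theorem}

\begin{proof}
By renumbering, assume $i=0$, and put $\F^*=\F\langle\bu_1,\ldots,\bu_d\rangle$. By Corollary \ref{cor-many}, $\J=[\I,P_1,\ldots,P_d]\subset\F^*\{\Y\}$ is prime of dimension $0$ and order $h+s_1+\cdots+s_d$. Apply Section 3 to $\F^*,\J,P_0$ in place of $\F,\I,f$. By Lemma \ref{lm-point}, the elements of $\F^*\{\bu_0\}$ that vanish at $u_{00}=\zeta$ are those lying in $[\J,P_0]\subset\F^*\{\Y,\bu_0\}$. They include all elements of $\mathcal Q$. Conversely, clearing denominators shows that each of them lies in $\mathcal Q$ after multiplication by a nonzero element of $\F\{\bu_1,\ldots,\bu_d\}$, which does not change the order in $u_{00}$. The result follows from Lemma \ref{lm-zero}.
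\end{proof}

By its definition in \cite[Section 6.1]{gly}, the generalized Chow form of $\I$ is a nonzero element of $\mathcal Q$ of least order in each $u_{i0}$. So Theorem \ref{th-chow} gives its order in $u_{i0}$. When all $P_i$ define hyperplanes, it is the differential Chow form, and the order is $h$. When $\I=[0]$, it is the differential resultant, and the order is $\sum_{j\ne i}s_j$.

\section{Generic intersections over partial differential fields}

In this section, we show that the same argument proves the extension of Theorem \ref{th-main} due to Freitag \cite[Theorem 3.7]{freitag}. Let $\F$ have commuting derivations $\delta_1,\ldots,\delta_m$, and let $\Theta$ be the free commutative monoid they generate. Now $\xi^{[t]}$ consists of the $\theta\xi_i$ with $\ord\theta\le t$, and the monomials of $f$ are formed from the $\theta y_i$ with $\ord\theta\le s$. Kolchin's theorem \cite[p.~115, Theorem 6]{kol} says that $\trdeg\F(\xi^{[t]})/\F$ agrees for large $t$ with a polynomial $\omega_\I(t)=d\binom{t+m}{m}+O(t^{m-1})$, where $d$ is the dimension of $\I$.

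\begin{theorem}\label{th-partial}
In this setting, $\I_1$ is the unit ideal when $d=0$. When $d>0$, it is prime and $\omega_{\I_1}(t)=\omega_\I(t)-\binom{t-s+m}{m}$.
\end{theorem}

\begin{proof}
Define $L,\G,L_t,\zeta,\sigma_i$ as in Section 3. Lemma \ref{lm-point} holds with the same proof, and $\trdeg L_t/\G=\omega_\I(t)$ for large $t$. The $\binom{t-s+m}{m}$ derivatives $\theta\zeta$ with $\ord\theta\le t-s$ form a family $Z_1$ in $L_t$. If $d=0$, this family is algebraically dependent over $\G$ for large $t$, so $\I_1$ is the unit ideal.

Let $d>0$. Give $\Theta$ the graded lexicographic order, let $\mu$ be the greatest operator of order $s$, and put $L_{<\pi}=\G(\rho\xi_i:\rho<\pi,\ 1\le i\le n)$. We claim that each $\theta\zeta$ is transcendental over $L_{<\theta\mu}$. Suppose not, and put $\pi=\theta\mu$. Since $\sigma_i$ maps $L_{<\pi}$ onto itself, every $\pi\xi_i=\theta\zeta-\sigma_i(\theta\zeta)$ is algebraic over $L_{<\pi}$. We have $\delta_jL_{<\rho}\subset L_{<\delta_j\rho}$ for all $\rho$ and $j$. So, by Lemma \ref{lm-alg} and induction, $\rho\xi_i$ is algebraic over $L_{<\rho}$ for every multiple $\rho$ of $\pi$. It follows that $L_t$ is algebraic over the field generated over $\G$ by the $\rho\xi_i$ with $\ord\rho\le t$ and $\pi\nmid\rho$. There are only $O(t^{m-1})$ of these, contrary to $d>0$. This proves the claim.

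The field $L_{<\theta\mu}$ contains $\rho\zeta$ for all $\rho<\theta$, and it contains $L_t$ when $\ord\theta>t-s$. Hence all the $\theta\zeta$ are algebraically independent over $\G$, and $Z_2=\{\theta\zeta:\ord\theta>t-s\}$ is algebraically independent over $L_t$. Lemma \ref{lm-point} and the computation \eqref{eq-count} complete the proof.
\end{proof}

\section{Conclusion}

In this paper, the generic intersection theorem is derived from the identity \eqref{eq-key} and elementary properties of transcendence degree. Translating a coefficient also gives the orders of the Chow form and the resultant, and the theorem for several derivations. The other properties of the Chow form established in \cite{gly}, such as homogeneity and factorization, are not reproved here.

Two further uses of the method seem worth examining. One is the intersection theorem for difference varieties, which Li and Li \cite{lili} proved with characteristic sets. The other is the geometric irreducibility of generic intersections studied in \cite[Section 4]{freitag}, which concerns irreducibility over the algebraic closure of $\F\langle\bu\rangle$.

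\end{document}
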